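# A Short Proof of the Hyperquiver Degree Formula, with a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muller, Nanda and Seigal gave formulas for the dimension and degree of the singular vector variety of a generic hyperquiver representation. We give a short proof, in which one change of coordinates reduces the problem to a single scalar equation for each hyperedge. These equations also show that the theorem is false in its stated generality, because it can fail when hyperedges share a tensor. We prove a corrected theorem that applies to all the representations they consider. A bipartite graph governs which of the original conclusions hold, and examples show that our conditions on this graph are sharp.

## 1. Introduction

Hyperquiver representations, introduced in [8], place the eigenvectors and singular vectors of tensors in a common framework. This paper gives a simpler proof of the main theorem of [8] and determines the hypotheses that the theorem needs.

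**Singular Vectors of Hyperquivers.** A representation $\mathbf R$ of a hyperquiver $H=(V,E)$ has a space $\mathbb C^{d_i}$ at each vertex $i$ and a multilinear map $T_e$ on each hyperedge $e$, from the sources $s_1(e),\dots,s_{\mu(e)}(e)$ to the target $t(e)$. Its singular vector variety $\mathcal S(\mathbf R)$ consists of the tuples of lines, one at each vertex, that are respected by all the maps. Put

$$N=\sum_{i\in V}(d_i-1)-\sum_{e\in E}(d_{t(e)}-1).$$

For $N\ge0$, let $D$ be the coefficient of $\prod_i h_i^{d_i-1}$ in

$$\Big(\sum_{i\in V}h_i\Big)^N\prod_{e\in E}\ \sum_{k=1}^{d_{t(e)}}h_{t(e)}^{k-1}h_{s(e)}^{d_{t(e)}-k},\qquad\text{where } h_{s(e)}=\sum_{j=1}^{\mu(e)}h_{s_j(e)}.\tag{1.1}$$

Theorem 3.1 of [8] makes three assertions about a generic $\mathbf R$.

- **(S1)** $\mathcal S(\mathbf R)$ is empty if $N<0$. For $N\geq 0$ it is empty exactly when $D=0$, and otherwise it has pure dimension $N$ and degree $D$.
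- **(S2)** $\mathcal S(\mathbf R)$ is smooth.
- **(S3)** If $\mathcal S(\mathbf R)$ is finite, its tuples have multiplicity 1, are not isotropic, and have no zero singular value.

**Shared Tensors.** The notion of genericity in [8] lets one tensor serve several hyperedges, each using a different mode as its output. In this generality all three assertions fail, so the theorem cannot be proved as stated. Here is a counterexample to (S1).

**Example 1.1.** Take three vertices, with vectors $x,y\in\mathbb C^2$ and $z\in\mathbb C^4$, and three tensors $T_1,T_2,T_3\in\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^4$. Use each tensor on two hyperedges, so that the conditions are

$$T_r(\,\cdot\,,y,z)\in\mathbb Cx,\qquad T_r(x,\,\cdot\,,z)\in\mathbb Cy\qquad(r=1,2,3).$$

For generic $T_r$ this representation is generic in the sense of [8, Definition 2.5], and $N=5-6=-1$. Now set $x=y=v$, where $v=(1,\sqrt{-1})$. A vector $a\in\mathbb C^2$ is a multiple of $v$ if and only if $v^\top a=0$. The six conditions therefore reduce to the three linear equations $T_r(v,v,z)=0$, which have a non-zero solution $z\in\mathbb C^4$. So $\mathcal S(\mathbf R)$ is never empty. With $\mathbb C^5$ in place of $\mathbb C^4$, we have $N=0$ and $\mathcal S(\mathbf R)$ always contains a line.

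**Main Result.** Let $\Gamma$ be the bipartite multigraph in which each hyperedge joins its target to its tensor. The following is a simplified form of Theorem 3.1.

**Theorem 1.2.** *Let $\mathbf R$ be generic.*

1. *All of (S1)–(S3) hold if each hyperedge has its own tensor, or if $\Gamma$ is a forest and $N\le2$.*
2. *If $\Gamma$ is a forest, then (S1) and (S3) hold, and $\mathcal S(\mathbf R)$ is smooth outside a set of dimension at most $N-3$.*
3. *If each component of $\Gamma$ has at most one cycle, then (S1) holds.*
4. *The multiplicity statement in (S3) always holds.*

The proof rests on one identity. If $T_e(x)=\lambda_ex_{t(e)}$, then contracting with $x_{t(e)}$ gives

$$\lambda_e\,x_{t(e)}^\top x_{t(e)}=c,$$

where $c$ is the full contraction of the tensor on $e$. We show that, when the tensors are allowed to vary, these scalar equations are the only constraints. Dimension, smoothness, multiplicities and zero singular values can all be read from them. The degree then takes one line of Chern class calculus.

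This replaces Sections 4–7 of [8]. We do not need almost generated bundles, a Bertini theorem for them, auxiliary bundles for zero singular values, the Künneth formula, or Chern characters. No result of [8] is used.

**Related Work.** The proof in [8] extends Friedland and Ottaviani's count of the singular vectors of one tensor [4]. We keep their vector bundle, and their division of tuples according to which vectors are isotropic, a distinction for which they credit Draisma. The identity above underlies [4, Lemma 8] and [8, Lemma 6.6], and the latter is proved by a change of basis at a fixed tuple. Our contribution is to make that change of basis over a whole chart, which gives local equations in place of ranks at individual points. The Chern class computation is the one used by Oeding and Ottaviani [9, Section 6] to recover the eigenvector count of [2]. Later work on hyperquivers [1, 7] concerns moduli of representations. We know of no other proof of the theorem in [8], and of no earlier correction.

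**Outline.** Section 2 fixes notation, and Section 3 states the theorem and gives examples. The proof occupies Sections 4 and 5. Section 6 shows that the hypotheses are sharp. The textbook facts we use are stated in Appendix A.

## 2. The singular vector variety

We work in the setting of [8, Section 2], in the following notation.

**Definition 2.1.** A *partition* of $H$ divides $E$ into non-empty classes $E_1,\dots,E_M$. We write $r(e)$ for the class of $e$. Class $r$ carries one tensor $T_r$, whose modes are labelled by vertices, possibly with repetition. A mode labelled $i$ has dimension $d_i$. Each $e\in E_r$ is assigned a mode of $T_r$, and *different hyperedges are assigned different modes*. The assigned mode is labelled $t(e)$, and the others are labelled by the sources of $e$.

Let $W$ be the vector space of all tuples $T=(T_1,\dots,T_M)$. A statement holds for a *generic* representation if it holds for all $T$ in a non-empty Zariski-open subset of $W$.

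Given vectors $x_i\in\mathbb C^{d_i}$, let $T_e(x)\in\mathbb C^{d_{t(e)}}$ be the contraction of $T_{r(e)}$ with these vectors along every mode except that of $e$. Let $c_r$ be the contraction of $T_r$ along all its modes, and put $q_i=x_i^\top x_i$. The vector $x_i$ is *isotropic* if $q_i=0$, and a tuple is isotropic if one of its vectors is.

**Definition 2.2.** The *singular vector variety* $\mathcal S=\mathcal S(\mathbf R)$ is the subscheme of $X=\prod_i\mathbb P(\mathbb C^{d_i})$ defined by the $2\times2$ minors of the matrices $(T_e(x)\mid x_{t(e)})$. At each of its points

$$T_e(x)=\lambda_ex_{t(e)}\qquad(e\in E)\tag{2.1}$$

for scalars $\lambda_e$, the *singular values*. For $\alpha\subseteq V$, let $\mathcal S_\alpha$ be the set of tuples in $\mathcal S$ for which $q_i=0$ exactly when $i\in\alpha$.

Degrees are taken in the Segre embedding, and $\dim\varnothing=-\infty$. We write $\rho=\sum_e(d_{t(e)}-1)$, so that $N=\dim X-\rho$.

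**Definition 2.3.** The graph $\Gamma$ has a node for each vertex and a node for each class. Each hyperedge $e$ is an edge of $\Gamma$ joining $t(e)$ to $r(e)$. Two parallel edges form a cycle.

For $\alpha\subseteq V$, the subgraph $\Gamma_\alpha$ consists of the nodes in $\alpha$, the edges meeting them, and the class nodes on those edges. Put

$$\chi(\alpha)=\#\{\text{nodes of }\Gamma_\alpha\}-\#\{\text{edges of }\Gamma_\alpha\}.$$

The matrix $A_\alpha(\lambda)$ has a row for each edge of $\Gamma_\alpha$ and a column for each node. Row $e$ has $\lambda_e$ in column $t(e)$, has $-1$ in column $r(e)$, and is zero elsewhere.

At a tuple in $\mathcal S_\alpha$ we evaluate $A_\alpha$ at the singular values. Rescaling the $x_i$ only rescales its rows and columns, so its rank is well defined.

If $\Gamma$ is a forest, then $\chi(\alpha)\ge1$ for all $\alpha\ne\varnothing$. If each component of $\Gamma$ has at most one cycle, then $\chi(\alpha)\ge0$ for all $\alpha$.

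## 3. Main theorem and its consequences

**Theorem 3.1.** *Let $\mathbf R$ be a generic representation, with any partition.*

**(a)** *Each $\mathcal S_\alpha$ is empty or has pure dimension $N-\chi(\alpha)$. In particular, $\dim\mathcal S\le N$ if each component of $\Gamma$ has at most one cycle.*

**(b)** *Suppose $\dim\mathcal S\le N$, so that $\mathcal S=\varnothing$ if $N<0$. If $N\ge0$, then $\mathcal S=\varnothing$ if and only if $D=0$. Otherwise $\mathcal S$ is reduced, of pure dimension $N$ and degree $D$.*

**(c)** *$\mathcal S$ is smooth of dimension $N$ at a tuple in $\mathcal S_\alpha$ if and only if the rows of $A_\alpha(\lambda)$ are linearly independent. This holds at all non-isotropic tuples. It holds everywhere if each class is a single hyperedge, and outside a set of dimension at most $N-3$ if $\Gamma$ is a forest.*

**(d)** *Suppose $\mathcal S$ is finite. Then every tuple has multiplicity 1. A tuple in $\mathcal S_\alpha$ has $\lambda_e=0$ if and only if $t(e)\notin\alpha$ and $r(e)$ is a node of $\Gamma_\alpha$. If $\Gamma$ is a forest, then no tuple is isotropic and no singular value is zero.*

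The hypothesis of (b) is itself a consequence of (S1). So (a) and (b) prove (S1) in every case where it is true, namely when $\mathcal S_\alpha=\varnothing$ for all $\alpha$ with $\chi(\alpha)<0$. Theorem 1.2 follows as well, since $\Gamma$ is a forest when each class is a single hyperedge.

**Example 3.2** (Known counts). For the eigenvectors of a tensor, and for the generalised eigenvectors of a pair of tensors, each hyperedge has its own tensor. For the singular vectors of a tensor, $\Gamma$ is a star and $N=0$. So (S1)–(S3) hold in all three cases, and the counts derived in [8, Examples 3.3, 3.5 and 3.7] are unaffected.

**Example 3.3** (One cycle). In [8, Example 1.2], the conditions are $T(\,\cdot\,,x,y)\in\mathbb Cx$ and $T(x,\,\cdot\,,y)\in\mathbb Cx$ for a generic $T\in(\mathbb C^3)^{\otimes3}$. The graph $\Gamma$ is a double edge together with an isolated node. Theorem 3.1 confirms that there are $D=15$ tuples, each of multiplicity 1. However, at least eight of them are isotropic.

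To see this, put $B=T(\,\cdot\,,\,\cdot\,,y)$. The skew matrix $B-B^\top$ acts as the cross product with a vector $Ky$, where $K$ is an invertible matrix depending only on $T$. If $x$ is not isotropic, the two singular values both equal $x^\top Bx/x^\top x$, so $(B-B^\top)x=0$. Hence $[y]=[K^{-1}x]$, and $x$ is an eigenvector of the quadratic map $x\mapsto T(\,\cdot\,,x,K^{-1}x)$. Every eigenvector of this map gives a tuple, so there are finitely many eigenvectors. By [2, Theorem 1.2] there are then at most seven.

**Remark 3.4.** The argument in [8] goes wrong in two places. The proof of its Theorem 5.3 treats the incidence variety as a vector bundle over $X$, although the fibres can jump in dimension over isotropic tuples. The proof of its Theorem 3.1 counts $|\alpha|-1$ linear relations where the vectors indexed by $\alpha$ are isotropic, whereas the number is $|\alpha|-\chi(\alpha)$. These numbers agree for the star graph that arises in [4].

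## 4. The incidence variety

Let $I\subseteq X\times W$ be the scheme defined by the minors of Definition 2.2, with $T$ now variable. Its fibre over $T$ is $\mathcal S$. Let $I_\alpha\subseteq I$ be the locally closed subset on which $q_i=0$ exactly when $i\in\alpha$, and put $\omega=\dim W$.

**Lemma 4.1** (Local equations). *Let $p\in I_\alpha$, and let $\Gamma_\alpha$ have $\ell$ edges. Near $p$, the scheme $I$ is analytically isomorphic to the locus*

$$A_\alpha(\lambda)\,u=0\tag{4.1}$$

*in an open subset of $\mathbb C^{\omega+N+\ell}$ with coordinates $(u,\lambda,w)$. Here $u$ is indexed by the nodes of $\Gamma_\alpha$, and $\lambda$ lists the singular values on the edges of $\Gamma_\alpha$. The remaining coordinates $w$ include $c_r$ for each class $r$ outside $\Gamma_\alpha$. The subset $I_\alpha$ is given by $u=0$.*

*Proof.* After permuting coordinates in each $\mathbb C^{d_i}$, we may assume that $p$ lies over the chart $U\subseteq X$ on which every $x_i$ has first coordinate 1. Over $U$, the scheme $I$ is isomorphic to the subscheme of $U\times\mathbb C^E\times W$ defined by (2.1). Indeed, the first entry of (2.1) determines $\lambda_e$, and the other entries then generate the ideal of minors.

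Let $b_k$ denote the standard basis vectors. Then $x_i,b_2,\dots,b_{d_i}$ is a basis of $\mathbb C^{d_i}$ with determinant 1. Take the values of the $T_r$ on tuples of these basis vectors as new coordinates on $W$. This is a polynomial change of coordinates on $U\times W$ with polynomial inverse. Among the new coordinates are the $c_r$ and the $\rho$ quantities

$$y_{e,k}=b_k^\top T_e(x),\qquad e\in E,\quad 2\le k\le d_{t(e)}.$$

These are distinct coordinates, because the hyperedges of a class have distinct modes.

Pairing (2.1) with the basis at $t(e)$ gives the equivalent system consisting of $y_{e,k}=\lambda_e\,(x_{t(e)})_k$ and

$$\lambda_e\,q_{t(e)}=c_{r(e)}\qquad(e\in E).\tag{4.2}$$

The first set of equations eliminates the $y_{e,k}$. So over $U$, the scheme $I$ is defined by (4.2) alone, in an affine space of dimension $\dim X+|E|+\omega-\rho=\omega+N+|E|$.

If $t(e)\notin\alpha$, then $q_{t(e)}\neq0$ near $p$, and the equation for $e$ eliminates $\lambda_e$. This leaves the $\ell$ equations indexed by the edges of $\Gamma_\alpha$. If $i\in\alpha$, then $q_i=1+\sum_{k\ge2}(x_i)_k^2$ vanishes at $p$. Some $(x_i)_k$ with $k\ge2$ is therefore non-zero, and $q_i$ can replace it as a local coordinate.

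On the nodes of $\Gamma_\alpha$, set $u_i=q_i$ and $u_r=c_r$. The remaining equations are then (4.1). Near $p$, the set $I_\alpha$ is given by $u_i=0$ for $i\in\alpha$. This forces $u=0$, since each class node of $\Gamma_\alpha$ is adjacent to $\alpha$. ∎

**Proposition 4.2.**

**(a)** *$I_\alpha$ is empty or has pure dimension $\omega+N-\chi(\alpha)$.*

**(b)** *If the rows of $A_\alpha(\lambda)$ are independent at $p\in I_\alpha$, then $I$ is smooth of dimension $\omega+N$ at $p$. Otherwise its tangent space at $p$ has dimension greater than $\omega+N$.*

**(c)** *The smooth points of the scheme $I$ are dense in $I$.*

*Proof.* Part (a) holds because $u=0$ imposes one condition for each node of $\Gamma_\alpha$. Part (b) holds because the Jacobian matrix of (4.1) at $u=0$ is $A_\alpha(\lambda)$, padded with zero columns.

For (c), each irreducible component of $I$ has a dense open subset that meets no other component and lies in a single $I_\alpha$. Let $p$ be a point of this subset. Then $u=0$ at all points of $I$ near $p$. A non-zero vector in the kernel of $A_\alpha(\lambda(p))$ would give nearby solutions of (4.1) with $u\ne0$, so this matrix is injective. Hence $A_\alpha(\lambda)$ has a holomorphic left inverse near $p$, and the equations (4.1) generate the same ideal as the entries of $u$. So $I$ is smooth at $p$. ∎

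**Lemma 4.3.** *Suppose $\Gamma$ is a forest and the rows of $A_\alpha(\lambda)$ are dependent. Then some class has at least two hyperedges, and $\lambda_e=0$ on at least two edges of $\Gamma_\alpha$.*

*Proof.* Let $(a_e)$ be a non-zero dependence. Then $\sum a_e=0$ at each class node and $\sum a_e\lambda_e=0$ at each vertex node, where the sums run over the incident edges of $\Gamma_\alpha$. The edges with $a_e\ne0$ form a non-empty forest, which has at least two leaves. By the first relation, each class node of this forest meets at least two of its edges. So the leaves are vertex nodes, and they lie on different edges. By the second relation, $\lambda_e=0$ on those edges. ∎

## 5. The top Chern class

Let $h_i$ be the hyperplane class of the $i$-th factor of $X$, and let $Q_i$ be the bundle on $X$ with fibre $\mathbb C^{d_i}/\mathbb Cx_i$. Let $L_e$ be the line bundle with first Chern class $h_{s(e)}$. The entries of $T_e(x)$ are sections of $L_e$, so $T_e(x)$ modulo $x_{t(e)}$ is a section of $Q_{t(e)}\otimes L_e$. Thus $\mathcal S$ is the zero scheme of a section of the rank $\rho$ bundle

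$$\mathscr B=\bigoplus_{e\in E}Q_{t(e)}\otimes L_e.$$

The tautological sequence shows that $Q_i$ has total Chern class $(1-h_i)^{-1}$. By (A4), the top Chern class of $\mathscr B$ is

$$c_{\rm top}(\mathscr B)=\prod_{e\in E}\ \sum_{k=1}^{d_{t(e)}}h_{t(e)}^{k-1}h_{s(e)}^{d_{t(e)}-k}.\tag{5.1}$$

The Segre hyperplane class is $\sum_ih_i$, and the class of a point is $\prod_ih_i^{d_i-1}$. So for $N\geq0$ the class (5.1) has degree $D$.

*Proof of Theorem 3.1.* We take $T$ generic enough for (A1) and (A2) to apply to the projections to $W$ of the finitely many subsets of $I$ named below.

We first show that the smooth points of $\mathcal S$ are dense in $\mathcal S$. Let $\Sigma$ be the non-smooth locus of $I$, and let $Y$ be an irreducible component of $I$. By Proposition 4.2(c), $\dim(Y\cap\Sigma)<\dim Y$. By (A1), the fibre of $Y$ is empty or has pure dimension $\dim Y-\omega$, and the fibre of $Y\cap\Sigma$ has dimension less than $\dim Y-\omega$. So the points of $\mathcal S$ outside $\Sigma$ are dense. They are smooth points of $\mathcal S$ by (A2).

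(a) Apply (A1) to Proposition 4.2(a).

(b) By (A3), $\mathcal S$ is empty or has pure dimension $N$, and its class is (5.1). It is reduced by (A3), since its smooth points are dense. Its degree is therefore $D$. A non-empty projective variety has positive degree, so $\mathcal S=\varnothing$ if and only if $D=0$.

(c) If the rows are independent, then $\mathcal S$ is smooth of dimension $N$ by Proposition 4.2(b) and (A2). If they are dependent, the tangent space of $\mathcal S$ has dimension greater than $N$, because it has codimension at most $\omega$ in that of $I$.

For $\alpha=\varnothing$ there are no rows. If each class is a single hyperedge, the rows are independent by Lemma 4.3. If $\Gamma$ is a forest, dependence requires $\chi(\alpha)\ge1$ and, by Lemma 4.3, the vanishing of two of the coordinates $\lambda_e$ on $I_\alpha$. This happens on a subset of $I$ of dimension at most $\omega+N-3$, and we apply (A1).

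(d) A finite scheme whose smooth points are dense is smooth, so all multiplicities are 1. Suppose $\mathcal S_\alpha\ne\varnothing$. Then $N=\chi(\alpha)$ by (a), so $\dim I_\alpha=\omega$.

If $t(e)\notin\alpha$ and $r(e)$ is a node of $\Gamma_\alpha$, then $\lambda_e=c_{r(e)}/q_{t(e)}$ vanishes identically on $I_\alpha$. In the other cases, Lemma 4.1 shows that $\lambda_e=0$ is the vanishing of a local coordinate on $I_\alpha$. This coordinate is $\lambda_e$ if $t(e)\in\alpha$, and $c_{r(e)}$ if $r(e)$ is not a node of $\Gamma_\alpha$. The locus $\lambda_e=0$ then has dimension less than $\omega$, so it misses the generic fibre.

Finally, let $\Gamma$ be a forest and let $\mathcal S$ be finite and non-empty. Then $N\le0$ by (A3), so $\mathcal S_\alpha=\varnothing$ for all $\alpha\ne\varnothing$ by (a). Since $\Gamma_\varnothing$ has no nodes, no singular value is zero. ∎

## 6. Sharpness of the hypotheses

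We extend Example 1.1 to any connected bipartite multigraph $G$ with vertex nodes $1,\dots,n$, with $M$ class nodes, and with edge set $E\ne\varnothing$. Put $d_1=\dots=d_n=2$, and add a vertex $0$ with $d_0=m$. Give $T_r$ one mode for each edge at $r$, labelled by the other end of that edge, and one further mode labelled $0$. The hyperedges are the edges of $G$. Then $\Gamma$ is $G$ together with an isolated node, and

$$N=(n+M-|E|)+(m-M-1).$$

**Proposition 6.1.** *Let $\mathbf R$ be a generic representation of this hyperquiver.*

**(a)** *Let $m=M+1$. If $G$ has more than one cycle, then $N<0$ but $\mathcal S\ne\varnothing$. If $G$ has exactly one cycle, then $\mathcal S$ is finite and contains an isotropic tuple.*

**(b)** *Let $m=M+|E|+1$. If some class has at least two hyperedges, then $\mathcal S$ has a point at which it is not smooth of dimension $N$.*

*Proof.* Write $z=x_0$ and $x_i=v+\tau_i\bar v$ for $i\ge1$, where $v=(1,\sqrt{-1})$. The vector $v-\tau_i\bar v$ spans $x_i^\perp$, so $\mathcal S$ has the local equations $f_e=(v-\tau_{t(e)}\bar v)^\top T_e(x)$. By multilinearity, for $e\in E_r$,

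$$f_e=a_r(z)+\sum_{e'\in E_r}\pm\,\tau_{t(e')}\,g_{e'}(z)+(\text{terms of degree}\ge2\text{ in }\tau),$$

where $a_r$ and $g_{e'}$ are linear forms that do not depend on $e$.

(a) The $M$ forms $a_r$ have a common zero $z\ne0$. Together with $\tau=0$, it gives an isotropic tuple in $\mathcal S$. Here $N=n+M-|E|$, which is negative if $G$ has more than one cycle. If $G$ has exactly one, then $N=0$ and $\mathcal S$ is finite by Theorem 3.1(a).

(b) The $M+|E|$ forms $a_r$ and $g_e$ have a common zero $z\ne0$. At this $z$ and $\tau=0$ we have $f_e=0$ and $df_e=da_{r(e)}$. So the tangent space has dimension at least $\dim X-M=N+|E|-M>N$. ∎

Thus none of the three graph conditions in Theorem 1.2 can be relaxed to admit even one more connected graph. The bound $N-3$ is also attained. If $G$ is a path with two edges and a class node in the middle, then (b) gives a reduced singular threefold, and (S2) fails. It remains to show that zero singular values occur.

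**Example 6.2.** Take $\mathbf d=(2,2,3,2)$ and generic $T_1,T_2\in\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^3\otimes\mathbb C^2$. Use $T_1$ on hyperedges with targets $1,2,4$, and $T_2$ on hyperedges with targets $1,2$. Then $N=0$ and $\Gamma$ has one cycle, so $\mathcal S$ is finite.

Put $x_1=x_2=v$. Choose $x_3\ne0$ with $T_1(v,v,x_3,\,\cdot\,)=0$, which is two linear conditions on $\mathbb C^3$. Then choose $x_4\neq0$ with $T_2(v,v,x_3,x_4)=0$. Both full contractions vanish, so the four conditions at vertices 1 and 2 hold. The condition at vertex 4 holds with singular value zero.

## Appendix A. Generic fibres and Chern classes

All varieties are complex and may be reducible, and $W$ is an affine space.

**(A1)** If $Y$ has pure dimension, then the generic fibre of a morphism $Y\to W$ is empty or has pure dimension $\dim Y-\dim W$. Hence for any $Y$, the generic fibre has dimension at most $\dim Y-\dim W$ [6, Exercise II.3.22].

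**(A2)** If $Y$ is smooth, then a morphism $Y\to W$ is smooth over a non-empty open subset of $W$. The generic fibre is therefore smooth, of dimension $\dim_pY-\dim W$ at each of its points $p$ [6, Corollary III.10.7].

**(A3)** Let $Z$ be the zero scheme of a section of a rank $\rho$ bundle $\mathscr B$ on a smooth irreducible projective variety. Every component of $Z$ has codimension at most $\rho$. If $Z$ is empty or has codimension $\rho$, then $[Z]=c_{\rm top}(\mathscr B)$ [5, Example 3.2.16 and Proposition 14.1]. In that case $Z$ is a local complete intersection, so it has no embedded components, and it is reduced if its smooth points are dense [3, Section 18.2].

**(A4)** Total Chern classes are multiplicative in exact sequences. If $Q$ has rank $k$ and $L$ is a line bundle, then $c_k(Q\otimes L)=\sum_{j=0}^kc_j(Q)\,c_1(L)^{k-j}$ [5, Theorem 3.2 and Remark 3.2.3].
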